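\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teoA}{Theorem \ref{main}}
\newtheorem*{teoB}{Theorem \ref{gap}}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem*{mvc}{The Maximum Volume Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}^3}
\newcommand{\rp}{\mathbb{RP}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\rect}{\overline{\Gamma}}

\title{The rectification is the unique volume maximizer\\ among all projective polyhedra}
\author{Claude}
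\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every convex polyhedron in $\rp$ has a hyperbolic volume, that of its intersection with its polar. We prove that among all convex polyhedra with a given $1$-skeleton this volume has exactly one maximizer up to isometry: the rectification, whose edges are tangent to the sphere at infinity. The polyhedra need not be proper, and their edges and faces may miss hyperbolic space. Every maximizing sequence converges to the rectification up to isometry, and each edge with a real or ideal endpoint costs a universal amount of volume.

The proof associates to a polyhedron a representation of a right-angled reflection group, and shows that the natural map of this representation covers the truncated polyhedron.
\end{abstract}

\tableofcontents

\section{Introduction}

Belletti \cite{B1} attached to a graph $\Gamma\subseteq S^3$ a sequence of quantum invariants $TV_r(\Gamma)$ and predicted their growth when $\Gamma$ is the $1$-skeleton of a polyhedron.

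\begin{mvc}
For a $3$-connected planar graph $\Gamma$, and along odd $r$,
\[
\lim_{r\to\infty}\frac{\pi}{r}\log TV_r(\Gamma)=\sup_Q\vol(Q),
\]
the supremum being over the proper generalized hyperbolic polyhedra $Q$ with $1$-skeleton $\Gamma$.
\end{mvc}

In \cite{B2} he computed the right-hand side. It is the volume of the \emph{rectification} $\rect$, the Koebe polyhedron whose edges are all tangent to $\partial\h$.

Proper polyhedra are subject to two restrictions: every edge must meet $\h$, and no truncating plane may reach a real vertex. Polyhedra that violate the first also arise from quantum invariants \cite{KM,BY}. Without the second, the deformation argument of \cite{B2} is not available. In this paper we remove both restrictions and determine the case of equality.

\begin{teoA}
Let $\Gamma$ be a $3$-connected planar graph. Every projective polyhedron $Q$ with $1$-skeleton $\Gamma$ satisfies
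\[
\vol(Q)\le\vol(\rect),
\]
with equality if and only if $Q$ is isometric to $\rect$. Moreover, if the polyhedra $Q_j$ have $1$-skeleton $\Gamma$ and $\vol(Q_j)\to\vol(\rect)$, then $h_jQ_j\to\rect$ for suitable isometries $h_j$.
\end{teoA}

The volume is introduced in Definition \ref{dfn:trunc}. In Euclidean terms, the theorem says that if $Q\subseteq\R^3$ is a convex polytope with the origin in its interior and $Q^\circ$ is its polar, then
\[
\int_{Q\cap Q^\circ}\frac{dz}{(1-|z|^2)^2}\le\vol(\rect),
\]
with equality exactly when the edges of $Q$ are tangent to the unit sphere. It thus characterizes the Koebe polyhedron by an extremal property within the whole realization space of $\Gamma$.

The method also gives an estimate that is uniform in the graph.

\begin{teoB}
There is a universal constant $c>0$ with the following property. If $Q$ is a projective polyhedron with $1$-skeleton $\Gamma$, and $N$ of its edges have a real or ideal endpoint, then
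\[
\vol(Q)\le\vol(\rect)-cN.
\]
\end{teoB}

These results concern only the geometric side of the Maximum Volume Conjecture. We do not prove the conjecture itself.

No deformation of $Q$ towards $\rect$ is used. Instead, we cover the truncation of $Q$ by the image of the truncation of $\rect$ under a map with Jacobian at most $1+\epsilon$. This map is the natural map of Besson, Courtois and Gallot \cite{BCG1,BCG2}.

Section \ref{sec:poly} defines the volume of a projective polyhedron. Section \ref{sec:background} constructs the representation and the natural map; the estimates on the latter are essentially known, and we prove them in the form we need. Section \ref{sec:main} discusses earlier work and proves the two theorems.

\section{Projective polyhedra and their truncations}\label{sec:poly}

Let $\R^{3,1}$ be $\R^4$ with the form $\langle z,w\rangle=-z_0w_0+z_1w_1+z_2w_2+z_3w_3$. Let $\h$ be the upper sheet of $\langle x,x\rangle=-1$, and regard its isometries as linear maps. In the affine chart $z_0=1$ of $\rp$, the space $\h$ is the open unit ball of $\R^3$ (the Klein model). A dot denotes the Euclidean scalar product.

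\begin{dfn}
A \emph{projective polyhedron} $Q\subseteq\rp$ is the projectivization of a convex polyhedral cone $C\subseteq\R^{3,1}$ that has non-empty interior and contains no line. A vertex is \emph{real}, \emph{ideal} or \emph{hyperideal} according to whether it is timelike, lightlike or spacelike.
\end{dfn}

The $1$-skeleton $\Gamma$ of $Q$ is planar and $3$-connected, and it determines the faces. Let $I$ be the disjoint union of the set of vertices and the set of faces. For a vertex $v$, let $u_v$ span the corresponding extreme ray of $C$. For a face $f$, choose $u_f\neq0$ so that $\langle\,\cdot\,,u_f\rangle$ vanishes on $f$ and is non-positive on $C$. The vectors $u_i$, $i\in I$, are determined by $C$ up to positive factors, and
\begin{equation}\label{eq:inc}
\langle u_v,u_f\rangle=0\ \text{ if }v\in f,\qquad \langle u_v,u_f\rangle<0\ \text{ if }v\notin f.
\end{equation}
We write $Q_j\to Q$ if the vectors of $Q_j$ can be chosen to converge to those of $Q$.

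Put
\[
T(C)=\{x\in\h:\ \langle x,u_i\rangle\le0\text{ for all }i\in I\}.
\]
The polyhedron $Q$ determines $C$ only up to sign, but at most one of $T(C)$ and $T(-C)$ is non-empty. Indeed, a point $x\in T(C)$ lies in $C$, so any $y\in T(-C)$ would satisfy $\langle x,y\rangle\ge0$. This is impossible for two points of $\h$. If one of the two sets is non-empty, we choose the sign so that it is $T(C)$.

\begin{dfn}\label{dfn:trunc}
The \emph{truncation} of $Q$ is $T(Q)=T(C)$, and $\vol(Q)$ is the hyperbolic volume of $T(Q)$.
\end{dfn}

Suppose that $Q$ lies in the standard affine chart. The inequality of a real or ideal vertex then holds on all of $\h$, and that of a hyperideal vertex cuts $Q$ along the polar plane. So this definition agrees with that of \cite{B2} for generalized hyperbolic polyhedra, proper or not.

\begin{oss}\label{oss:center}
The interior of $T(Q)$ is the set where all the inequalities are strict. Move an interior point to $(1,0,0,0)$ by an isometry. Then every $u_i$ has positive first coordinate, and we may rescale so that $u_i=(1,a_i)$ with $a_i\in\R^3$. The polyhedron $Q$ becomes the Euclidean convex hull of the points $a_v$. It has the origin in its interior, and the face $f$ lies in the plane $z\cdot a_f=1$. In particular no $a_i$ is zero.
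\end{oss}

Let $e$ be an edge with endpoints $v,v'$ and adjacent faces $f,f'$. By \eqref{eq:inc}, the planes $\operatorname{span}(u_v,u_{v'})$ and $\operatorname{span}(u_f,u_{f'})$ are orthogonal complements of each other.

\begin{dfn}
We call $Q$ \emph{generic} if no $u_i$ is lightlike and, for every edge, these two planes are non-degenerate and the products $\langle u_v,u_{v'}\rangle$ and $\langle u_f,u_{f'}\rangle$ are non-zero. In that case exactly one of the two planes has signature $(1,1)$. It meets $\h$ in a geodesic $A_e$, which we call the \emph{axis} of $e$.
\end{dfn}

\begin{lem}\label{lem:generic}
Every projective polyhedron is a limit of generic ones with the same $1$-skeleton. If $Q_j\to Q$, then $\vol(Q)\le\liminf\vol(Q_j)$.
\end{lem}
\begin{proof}
Consider $gC$ for $g\in GL_4(\R)$ near the identity. The forms $b=\langle g\,\cdot\,,g\,\cdot\,\rangle$ fill a neighborhood of the Minkowski form. The products between vertex vectors of $gC$ are values of $b$ on fixed vectors. The products between face vectors are values of the dual form on fixed covectors. Hence each of the finitely many genericity conditions fails only on the zero set of a non-zero rational function of $b$. This proves the first assertion.

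An interior point of $T(Q)$ belongs to $T(Q_j)$ for all large $j$, so the second assertion follows from Fatou's lemma.
\end{proof}

\section{The rectification and the natural map}\label{sec:background}

\subsection{The reflection group of the rectification}

By the Koebe--Andreev--Thurston theorem, every $3$-connected planar graph $\Gamma$ has a rectification $\rect$, unique up to isometry; see \cite[Chapter 13]{Th} and \cite[Section 3.4]{B2}. Its truncation
\[
P=T(\rect)
\]
is an ideal right-angled polyhedron, with one face $P_i$ for each $i\in I$. The edges of $P$ are the intersections $P_v\cap P_f$ with $v\in f$. There is one ideal vertex $p_e$ for each edge $e$ of $\Gamma$, and the faces around it are $P_v,P_f,P_{v'},P_{f'}$, in this cyclic order.

The vectors $\bar u_i$ of $\rect$ are spacelike, and we normalize them to have norm $1$. If $v\notin f$, then $P_v$ and $P_f$ have no common point, even at infinity. Since $P$ has no obtuse angles, the same holds for their planes \cite{An}. Therefore
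\begin{equation}\label{eq:ultra}
\langle\bar u_v,\bar u_f\rangle<-1\qquad\text{if }v\notin f.
\end{equation}

Let $r_i$ be the reflection in $P_i$. By Poincar\'e's polyhedron theorem, these reflections generate a lattice $W<\Isom(\h)$ with defining relations
\[
r_i^2=1\quad(i\in I),\qquad r_vr_f=r_fr_v\quad(v\in f).
\]
The elements $r_vr_{v'}$ and $r_fr_{f'}$ are parabolic and fix $p_e$.

\subsection{The representation associated to a polyhedron}

For a vector $u$ with $\langle u,u\rangle\ne0$, define an isometry of $\h$ by
\[
\sigma_u(z)=\operatorname{sign}\langle u,u\rangle\left(z-2\frac{\langle z,u\rangle}{\langle u,u\rangle}\,u\right).
\]
If $u$ is spacelike, this is the reflection in the plane $u^\perp$, and it has trace $2$. If $u$ is timelike, it is the central symmetry about the point $[u]$, and it has trace $-2$. The involutions associated to two orthogonal vectors commute. By \eqref{eq:inc}, a generic polyhedron $Q$ with $1$-skeleton $\Gamma$ therefore defines a representation
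\[
\rho_Q:W\to\Isom(\h),\qquad \rho_Q(r_i)=\sigma_{u_i}.
\]

\begin{lem}\label{lem:axis}
Let $Q$ be generic and let $e$ be an edge. There is a parabolic element $\gamma\in W$ fixing $p_e$ such that $\rho_Q(\gamma)$ preserves $A_e$ and translates it by a non-zero distance.
\end{lem}
\begin{proof}
Let $\{i,i'\}$ be the pair, either $\{v,v'\}$ or $\{f,f'\}$, whose vectors span the plane of signature $(1,1)$. Put $\gamma=r_ir_{i'}$. The involution $\sigma_{u_i}$ reverses $A_e$ about a point, namely $[u_i]$ if $u_i$ is timelike and $u_i^\perp\cap A_e$ if it is spacelike. The same holds for $i'$. The two points can coincide only if $u_i$ and $u_{i'}$ are proportional or orthogonal, and neither is the case.
\end{proof}

\subsection{The natural map and its Jacobian}

Let $\rho:W\to\Isom(\h)$ be any representation. Fix $s>2$, a point $o\in\h$ and a visual probability measure $\nu$ on $\partial\h$. For $p\in\h$ define a probability measure on $W\times\partial\h$ by
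\[
m_p=\frac1{Z(p)}\sum_{g\in W}\bigl(\cosh d(p,go)\bigr)^{-s}\ \delta_g\otimes\rho(g)_*\nu,
\]
where $Z(p)$ is the normalizing constant. Since $W$ is discrete and $s>2$, the series converges locally uniformly, together with its first derivatives in $p$. Let $\nu_p$ be the marginal of $m_p$ on $\partial\h$. It is absolutely continuous. Two properties follow directly from the definition:
\begin{gather}
(g,\theta)\mapsto(\gamma g,\rho(\gamma)\theta)\ \text{ sends $m_p$ to $m_{\gamma p}$ for all }\gamma\in W,\label{eq:equiv}\\
m_{p'}\le e^{2s\,d(p,p')}\,m_p.\label{eq:harnack}
\end{gather}

For $y\in\h$ and $z\in\h\cup\partial\h$, let $k_y(z)\in T_y\h$ be the vector of length $\tanh d(y,z)$ pointing towards $z$. It is the coordinate of $z$ in the Klein model centered at $y$. A probability measure $\mu$ on $\partial\h$ without atoms has a \emph{barycenter} \cite{DE,BCG1}, which is the unique $y\in\h$ with $\int k_y(\theta)\,d\mu(\theta)=0$.

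\begin{dfn}
The \emph{natural map} $F:\h\to\h$ of $\rho$, with parameter $s$, sends $p$ to the barycenter of $\nu_p$.
\end{dfn}

By \eqref{eq:equiv} we have $F(\gamma p)=\rho(\gamma)F(p)$. If we conjugate $\rho$ by an isometry $h$ and replace $\nu$ by $h_*\nu$, then $F$ is replaced by $h\circ F$.

The next lemma is the estimate of \cite{BCG1}. We include the computation because its near-equality case will be needed.

\begin{lem}\label{lem:jac}
The map $F$ is $C^1$, and $|\Jac F|\le(s/2)^3$ everywhere.
\end{lem}
\begin{proof}
Fix $p$, and write $\E$ for the integral with respect to $m_p$. Put $\xi=k_{F(p)}(\theta)$ and $\eta=k_p(go)$. In orthonormal frames, set
\[
H=\E[\xi\xi^T],\qquad U=\E[\eta\eta^T],\qquad M=\E[\xi\eta^T].
\]
Then $\tr H=1$ and $\tr U\le1$. The matrix $H$ is positive definite because $\nu_p$ is absolutely continuous, and hence so is $\mathrm{Id}-H$. The matrix $U$ is positive definite because the orbit $Wo$ lies in no plane.

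The vector field $y\mapsto k_y(\theta)$ is minus the gradient of a Busemann function, so its covariant derivative at $F(p)$ is $-(\mathrm{Id}-\xi\xi^T)$. The logarithmic gradient of $(\cosh d(p,go))^{-s}$ is $s\eta$. Applying the implicit function theorem to the barycenter equation, we find that $F$ is $C^1$ and that
\[
d_pF=s\,(\mathrm{Id}-H)^{-1}M.
\]

Let $e_2,e_3$ be the second and third elementary symmetric functions of the eigenvalues of $H$. Since $\tr H=1$, we have $\det(\mathrm{Id}-H)=e_2-e_3$. Hence
\begin{equation}\label{eq:factors}
|\Jac F(p)|=\Bigl(\frac s2\Bigr)^3\cdot\frac{|\det M|}{\sqrt{\det H\det U}}\cdot\sqrt{27\det U}\cdot\frac{8e_2}{9(e_2-e_3)}\cdot\frac{\sqrt{3e_3}}{e_2}.
\end{equation}
The matrix of second moments of $(\xi,\eta)$ is positive semidefinite, so
\begin{equation}\label{eq:schur}
M^TH^{-1}M\le U.
\end{equation}
Each of the last four factors in \eqref{eq:factors} is at most $1$. For the first this follows from \eqref{eq:schur}, and for the second from $\tr U\le1$. For the other two it follows from the inequalities $e_2\ge9e_3$ and $e_2^2\ge3e_3$, which hold for any three positive numbers with sum $1$.
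\end{proof}

If the Jacobian is close to $1$ at a single point, then $\rho$ is close to a conjugation on the elements that move this point by a bounded amount. In the precise statement the graph, and hence the group, may vary.

\begin{lem}\label{lem:rigid}
Let $F_j$ be natural maps of representations $\rho_j:W_j\to\Isom(\h)$, with parameters $s_j\to2$. Suppose that $|\Jac F_j(p_j)|\to1$ for a bounded sequence $p_j\in\h$. Then there are isometries $h_j$ such that
\[
h_j\,\rho_j(\gamma_j)\,h_j^{-1}\,\gamma_j^{-1}\to\mathrm{Id}
\]
for every sequence $\gamma_j\in W_j$ that is bounded in $\Isom(\h)$.
\end{lem}
\begin{proof}
Conjugating the groups $W_j$ by a bounded sequence of isometries, we may assume that $p_j$ is the origin $0$ of the Klein model. Conjugating $\rho_j$, we may also assume that $F_j(0)=0$. Then $\xi=\theta$ and $\eta=go$, as points of the closed unit ball.

The last four factors in \eqref{eq:factors} all tend to $1$. The second of them gives $U_j\to\frac13\mathrm{Id}$. The third and fourth give $e_3/e_2\to\frac19$ and $e_2^2/e_3\to3$. Hence $e_2\to\frac13$, which means that $H_j\to\frac13\mathrm{Id}$. By \eqref{eq:schur} we get $\|3M_j\|\le1+o(1)$, while the first factor gives $|\det(3M_j)|\to1$. So the distance from $3M_j$ to $O(3)$ tends to zero. After a last conjugation of $\rho_j$ by an element of $O(3)$, we have $M_j\to\frac13\mathrm{Id}$. Therefore
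\begin{equation}\label{eq:close}
\E\,|\theta-go|^2=\tr H_j+\tr U_j-2\tr M_j\longrightarrow0.
\end{equation}

We show that, with these normalizations, $h_j=\mathrm{Id}$ works. It is enough to prove the conclusion along a subsequence of any given subsequence. So we may assume that $\gamma_j\to\gamma$, and that the laws of $\theta$ converge weakly to a measure $\mu$. By \eqref{eq:equiv}, \eqref{eq:harnack} and \eqref{eq:close},
\[
\E\,|\rho_j(\gamma_j)\theta-\gamma_jgo|^2\le e^{2s_jd(0,\gamma_j0)}\,\E\,|\theta-go|^2\longrightarrow0.
\]
The maps $\gamma_j$ converge to $\gamma$ uniformly on the closed ball. Using \eqref{eq:close} once more, we see that $\rho_j(\gamma_j)\theta-\gamma\theta$ tends to zero in probability.

The measure $\mu$ has mean zero and matrix of second moments $\frac13\mathrm{Id}$. Its support therefore contains four points $\theta_1,\dots,\theta_4$ that are not coplanar. We can choose $\theta_{l,j}\to\theta_l$ with $\rho_j(\gamma_j)\theta_{l,j}\to\gamma\theta_l$ for $l=1,\dots,4$. Since $\Isom(\h)$ acts properly on triples of distinct points of $\partial\h$, a subsequence of $\rho_j(\gamma_j)$ converges. Its limit agrees with $\gamma$ at four points that do not lie on a circle, so it equals $\gamma$.
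\end{proof}

\section{The volume of projective polyhedra}\label{sec:main}

\subsection{Related results}

We first explain why the known results do not give Theorem \ref{main}.

\textbf{The combinatorics of the truncation is not determined by $\Gamma$.}

For proper polyhedra the inequality is \cite[Theorem 4.2]{B2}, and for proper tetrahedra it goes back to Ushijima \cite{Us}. Rivin \cite{Ri} solved the corresponding problem for ideal polyhedra. The argument of \cite{B2} decreases the dihedral angles and applies the Schl\"afli formula. For a general $Q$, a truncating plane can cross faces that do not contain its vertex, and it can cross other truncating planes. The angles at these new edges vary with $Q$ and enter the Schl\"afli formula, as is already pointed out in \cite{B2}.

\textbf{Volume rigidity bounds a signed volume.}

The volume of a representation of a hyperbolic lattice is at most the covolume, with equality only for conjugates of the inclusion; see \cite{BCG2} for the cocompact case and \cite{Fr,FK} for the cusped case. Francaviglia and Savini \cite{FS} proved the corresponding convergence statement, and Lemma \ref{lem:rigid} is a pointwise variant of these rigidity results.

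When $Q$ is generic and proper, $T(Q)$ is a deformed copy of $P$, possibly with some faces collapsed to points, and its volume is that of $\rho_Q$. In general the image of $P$ under an equivariant map can fold over itself, and the volume of $\rho_Q$ counts some regions negatively. We therefore use the pointwise bound on $|\Jac F|$, together with a topological statement, Proposition \ref{prop:cover}. This proposition is the main new ingredient.

\subsection{Proof of the main theorems}

Both theorems rest on the following proposition, whose proof is given in Subsection \ref{sec:cover}.

\begin{prop}\label{prop:cover}
Let $Q$ be a generic projective polyhedron with $1$-skeleton $\Gamma$, and let $F$ be a natural map of $\rho_Q$. Then $F(P)$ contains the interior of $T(Q)$.
\end{prop}

By the area formula, a generic $Q$ consequently satisfies
\begin{equation}\label{eq:area}
\vol(Q)\le\int_P|\Jac F|\qquad\text{for every }s>2.
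\end{equation}

\begin{teo}\label{main}
Let $\Gamma$ be a $3$-connected planar graph. Every projective polyhedron $Q$ with $1$-skeleton $\Gamma$ satisfies
\[
\vol(Q)\le\vol(\rect),
\]
with equality if and only if $Q$ is isometric to $\rect$. Moreover, if the polyhedra $Q_j$ have $1$-skeleton $\Gamma$ and $\vol(Q_j)\to\vol(\rect)$, then $h_jQ_j\to\rect$ for suitable isometries $h_j$.
\end{teo}

\begin{proof}
Write $V=\vol(\rect)$, which is the volume of $P$.

\textbf{Step 1: the inequality.}
If $Q$ is generic, then \eqref{eq:area} and Lemma \ref{lem:jac} give $\vol(Q)\le(s/2)^3V$, and we let $s\to2$. Lemma \ref{lem:generic} extends the inequality to all $Q$.

\textbf{Step 2: generic maximizing sequences.}
Let $Q_j$ be generic with $\vol(Q_j)\to V$. Let $F_j$ be a natural map of $\rho_{Q_j}$ with parameter $s_j=2+1/j$. The function $(s_j/2)^3-|\Jac F_j|$ is non-negative, and by \eqref{eq:area} its integral over $P$ tends to zero. So a fixed ball in $P$ contains points $p_j$ with $|\Jac F_j(p_j)|\to1$.

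Replace $Q_j$ by $h_jQ_j$, where $h_j$ is given by Lemma \ref{lem:rigid}, and call its vectors $u_i^j$. Then $\sigma_{u_i^j}\to r_i$ for all $i\in I$. Comparing traces, $u_i^j$ is spacelike for large $j$, and we normalize it to have norm $1$. Every subsequence then has a further subsequence along which $u_i^j\to\epsilon_i\bar u_i$ for all $i$, with $\epsilon_i=\pm1$. We must show that all the signs are positive.

By \eqref{eq:inc}, $\epsilon_v=\epsilon_f$ whenever $v\notin f$. Every vertex misses some face, and every face misses some vertex. So if some sign is negative, there is a pair $v\notin f$ with $\epsilon_v=\epsilon_f=-1$. The vector $\bar u_v+\bar u_f$ is timelike by \eqref{eq:ultra}. It points to the future, since it has negative product with the interior points of $P$. Hence $u_v^j+u_f^j$ is timelike and points to the past for large $j$. Its product with every $x\in\h$ is then positive, so $T(Q_j)$ is empty. This contradicts $\vol(Q_j)\to V$.

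\textbf{Step 3: arbitrary maximizing sequences.}
Let $\mathcal N$ be a compact neighborhood of $(\bar u_i)_{i\in I}$ in the space of tuples of unit spacelike vectors. Say that a polyhedron lies in $\mathcal N$ if its vectors can be rescaled to form a tuple in $\mathcal N$.

We claim that if $Q_k\to Q$ and $h_kQ_k$ lies in $\mathcal N$ for all $k$, then the isometries $h_k$ are bounded. If not, a subsequence of the matrices $h_k/\|h_k\|$ converges to a non-zero matrix $L$ with $\langle Lz,Lz\rangle=0$ for all $z$. The vertex vectors of $Q$ span $\R^{3,1}$, so $Lu_v\neq0$ for some $v$. The vertex $v$ of $h_kQ_k$ then converges to the lightlike point $[Lu_v]$, which contradicts the compactness of $\mathcal N$.

By Step 2 there is $\delta>0$ such that every generic polyhedron of volume greater than $V-\delta$ can be moved into $\mathcal N$ by an isometry. Let $Q$ be any polyhedron with $\vol(Q)>V-\delta$. By Lemma \ref{lem:generic} it is a limit of generic polyhedra $Q_k$ with $\vol(Q_k)>V-\delta$. Choose $h_k$ so that $h_kQ_k$ lies in $\mathcal N$. By the claim, a subsequence of $h_k$ converges to an isometry $h$, and then $hQ$ lies in $\mathcal N$. Since $\mathcal N$ is arbitrary, this proves the last assertion of the theorem.

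\textbf{Step 4: equality.}
If $\vol(Q)=V$, apply Step 3 to the constant sequence. We obtain isometries with $h_jQ\to\rect$. They are bounded by the claim, and any limit $h$ satisfies $hQ=\rect$. The converse is clear.
\end{proof}

\begin{teo}\label{gap}
There is a universal constant $c>0$ with the following property. If $Q$ is a projective polyhedron with $1$-skeleton $\Gamma$, and $N$ of its edges have a real or ideal endpoint, then
\[
\vol(Q)\le\vol(\rect)-cN.
\]
\end{teo}

\begin{proof}
We first show that there is $\delta\in(0,1)$, independent of $\Gamma$, such that
\begin{equation}\label{eq:drop}
|\Jac F(p)|\le1-\delta
\end{equation}
whenever $Q$ is generic, $2<s<2+\delta$, and $p$ is within distance $1$ of the plane of $P_v$ for some real vertex $v$ of $Q$.

Otherwise there is a sequence of such data with $s_j\to2$ and $|\Jac F_j(p_j)|\to1$. Move the rectifications so that $p_j$ is the origin. The reflections $\gamma_j=r_{v_j}$ are then bounded, and Lemma \ref{lem:rigid} gives $\tr\rho_{Q_j}(\gamma_j)-\tr\gamma_j\to0$. But $\rho_{Q_j}(\gamma_j)$ is a central symmetry, so this difference is $-4$.

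Next we find a definite amount of volume in each cusp of $P$. In the upper half-space model with $p_e=\infty$, the four faces at $p_e$ stand over the sides of a rectangle. Rescale so that its shorter side has length $1$, and let $B_e$ be the open horoball above height $2$. The group $W$ contains a translation of Euclidean length $2$, which has length $1$ along $\partial B_e$.

We use Shimizu's lemma \cite{Sh} in the following form. If two parabolic translations in a discrete group have different fixed points, then the open horoballs along whose boundaries they have length $1$ are disjoint. So the horoballs $B_e$ are pairwise disjoint. Also, $B_e$ is disjoint from $r_iB_e$ whenever $r_i$ does not fix $p_e$, so $B_e$ meets the planes of only the four faces at $p_e$. Thus $P\cap B_e$ is the whole part of $B_e$ over the rectangle.

Given an endpoint $v$ of $e$, take a unit square in the rectangle with one side under $P_v$. Let $R_{e,v}\subseteq P$ be the part of $B_e$ over this square. It has volume $\int_2^\infty t^{-3}\,dt=\frac18$, and it lies within distance $1$ of the plane of $P_v$.

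Now let $Q$ be generic. For each of the $N$ edges in the statement choose a real endpoint. This gives $N$ disjoint regions $R_{e,v}$ on which \eqref{eq:drop} holds. By \eqref{eq:area} and Lemma \ref{lem:jac},
\[
\vol(Q)\le\Bigl(\frac s2\Bigr)^3\Bigl(\vol(\rect)-\frac N8\Bigr)+(1-\delta)\frac N8.
\]
Letting $s\to2$ proves the inequality with $c=\delta/8$.

Finally, let $Q$ be arbitrary. If $\vol(Q)=0$ there is nothing to prove, since $\vol(\rect)\ge N/8$. Otherwise place $Q$ as in Remark \ref{oss:center}. A homothety with ratio slightly less than $1$ turns all real and ideal vertices into real ones, and they stay real under a small perturbation to a generic polyhedron. So $Q$ is a limit of generic polyhedra in which at least $N$ edges have a real endpoint, and we conclude by Lemma \ref{lem:generic}.
\end{proof}

\begin{cor}
There is a universal constant $\lambda<1$ such that $\vol(Q)\le\lambda\vol(\rect)$ for every convex hyperbolic polyhedron $Q$ with $1$-skeleton $\Gamma$ whose vertices are real or ideal.
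\end{cor}
\begin{proof}
Here $N$ is the number of edges of $\Gamma$, which is the number of ideal vertices of $P$. Atkinson \cite{At} proved that an ideal right-angled polyhedron with $N$ vertices has volume at most $(N-4)v_8/2$, where $v_8$ is the volume of the regular ideal octahedron. By Theorem \ref{gap} we can take $\lambda=1-2c/v_8$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cover}}\label{sec:cover}

The proof is a degree computation on the boundary of $P$. Equivariance tells us where $F$ sends the faces of $P$. The following lemma tells us where it sends the cusps.

\begin{lem}\label{lem:cusp}
Let $Q$ be generic, and let $F$ be a natural map of $\rho_Q$. Suppose that the sequence $p_k\in\h$ is eventually contained in every horoball centered at $p_e$. Then every accumulation point of $F(p_k)$ in the closed ball lies in the closure $\overline{A_e}$ of the axis of $e$.
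\end{lem}
\begin{proof}
Let $\gamma$ be given by Lemma \ref{lem:axis}. Since $\gamma$ is parabolic and fixes $p_e$, we have $d(p_k,\gamma p_k)\to0$. By \eqref{eq:equiv} and \eqref{eq:harnack}, every weak limit of the measures $\nu_{p_k}$ is invariant under $\rho_Q(\gamma)$. This isometry translates $A_e$ non-trivially, so such a limit is supported on the two endpoints of $A_e$.

Suppose that a subsequence of $y_k=F(p_k)$ converges to a point $y\notin\overline{A_e}$. In the Klein model, separate $y$ strictly from the compact segment $\overline{A_e}$ by a plane. Let $D$ be the closed half-space containing $A_e$, and let $D_\infty$ be its disk at infinity. The endpoints of $A_e$ lie in the interior of $D_\infty$, so $\nu_{p_k}(D_\infty)\to1$. The Klein metric dominates the Euclidean one, so there is $\alpha>0$ with $d(y_k,D)\ge\alpha$ for large $k$.

Let $w_k$ be the unit vector at $y_k$ pointing towards the nearest point of $D$. Then $k_{y_k}(\theta)\cdot w_k\ge\tanh\alpha$ for all $\theta\in D_\infty$. Since $y_k$ is the barycenter of $\nu_{p_k}$,
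\[
0=\int k_{y_k}(\theta)\cdot w_k\;d\nu_{p_k}(\theta)\ \ge\ \nu_{p_k}(D_\infty)\tanh\alpha-\bigl(1-\nu_{p_k}(D_\infty)\bigr).
\]
The right-hand side tends to $\tanh\alpha>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $x$ be an interior point of $T(Q)$. In the target we use the Klein model centered at $x$, with the notation of Remark \ref{oss:center}. We must show that $0\in F(P)$. For $a\in\R^3\setminus\{0\}$ put
\[
O(a)=\{z\in\R^3:\ z\cdot a>0\}.
\]
This is an open convex set that does not contain $0$.

\textbf{The faces.}
The face $P_i$ is fixed pointwise by $r_i$, so $F(P_i)$ lies in the fixed set of $\sigma_{u_i}$. If $u_i$ is spacelike, this set is contained in the plane $z\cdot a_i=1$. If $u_i$ is timelike, it is the single point $a_i\ne0$. In both cases
\begin{equation}\label{eq:faces}
F(P_i)\subseteq O(a_i).
\end{equation}

\textbf{The cusps.}
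Let $e$ be an edge with endpoints $v,v'$ and adjacent faces $f,f'$. Let $L_e$ be the line through $a_v$ and $a_{v'}$, and let $L_e^*$ be the line through $a_f$ and $a_{f'}$. The segment $\overline{A_e}$ is contained in one of these two lines.

Let $a_e$ be the point of $L_e$ closest to the origin. It lies in the planes of $f$ and $f'$, so $a_e\cdot a_f=a_e\cdot a_{f'}=1$. In particular $a_e\neq0$. Hence
\[
z\cdot a_e=|a_e|^2>0\ \text{ on }L_e,\qquad z\cdot a_e=1\ \text{ on }L_e^*.
\]
So $O(a_e)$ contains both the edge $e$ and the segment $\overline{A_e}$. By Lemma \ref{lem:cusp}, $F$ maps every sufficiently small closed horoball centered at $p_e$ into $O(a_e)$.

Choose such horoballs at all the ideal vertices, pairwise disjoint and each meeting only the four faces at its center. Removing their interiors from $P$ leaves a compact $3$-ball $P'$. Its boundary is the union of the disks $P_i'=P_i\cap P'$ and of one horospherical rectangle $S_e$ for each edge $e$, and
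\begin{equation}\label{eq:cusps}
F(S_e)\subseteq O(a_e).
\end{equation}

\textbf{The degree.}
This cell structure on $\partial P'$ is obtained from that of $\partial Q$ by thickening each vertex to a disk and each edge to a rectangle. Undoing the thickening gives a continuous map $\Phi:\partial P'\to\partial Q$ with the following properties:
\begin{itemize}
\item it collapses $P_v'$ to the vertex $a_v$, which lies in $O(a_v)$;
\item it maps $S_e$ onto the edge $e$, which lies in $O(a_e)$;
\item it maps $P_f'$ onto the face $f$, which lies in $O(a_f)$, and it is a homeomorphism between their interiors.
\end{itemize}
The map $\Phi$ has degree $\pm1$. Since $0$ lies in the interior of $Q$, it follows that $\Phi$ is not null-homotopic in $\R^3\setminus\{0\}$.

By \eqref{eq:faces} and \eqref{eq:cusps}, for every $p\in\partial P'$ the points $F(p)$ and $\Phi(p)$ lie in a common set $O(a)$. So the homotopy $(1-t)F+t\Phi$ avoids the origin, and $F|_{\partial P'}$ is not null-homotopic in $\R^3\setminus\{0\}$ either. As $P'$ is a ball, $0\in F(P')$.
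\end{proof}

\end{document}
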